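% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\define\Ql{\bar{\bold Q}_\ell}
\define\Ind{\operatorname{Ind}}
\define\tr{\operatorname{tr}}
\topmatter
\title Induction of class functions and an uncertainty principle\endtitle
\endtopmatter
\document

\head Introduction\endhead

\subhead 0.1\endsubhead
Fix a finite field $F_q$ of characteristic $p$ and a prime $\ell\ne p$. Throughout, $G$ is a connected reductive group over $\bar F_q$, defined over $F_q$, with Frobenius map $F$, Weyl group $W$ and $\nu$ positive roots. We write $cl(G^F)$ for the space of $\Ql$-valued class functions on $G^F$.

Let $M$ be an $F$-stable Levi subgroup of a parabolic subgroup $P$, which need not be $F$-stable. There are two linear maps $cl(M^F)\to cl(G^F)$: the cohomological induction $R_{M,P}^G$ of \cite{DL}, \cite{L76}, and the map $\Cal R_M^G$ which Lusztig defined in \cite{L21} by means of intersection cohomology. The main result of \cite{L21} is that they agree for $q\gg0$. We give a short proof of this result, in the following explicit form.

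(a) {\it If $q>1+3\nu^2|W|$, then $\Cal R_M^G=R_{M,P}^G$ for all $M$ and $P$.}

Nothing is assumed about $p$ or about the centre of $G$. In \S5, which is not needed for (a), a congruence argument shows that

(b) {\it the equality in (a) holds for every $q$.}

\subhead 0.2\endsubhead
In \cite{L21} the result is deduced from the comparison theorem of \cite{L90}, which rests on the theory of character sheaves and on cleanness \cite{L12}. For groups with connected centre, Shoji removed the restriction on $q$ from that theorem (see \cite{G26, 3.4}). The extension to all $q$ and all $G$, which was expected in \cite{L21}, is due to Gaitsgory, Rozenblyum and Varshavsky \cite{GRV}, who work with traces in a $3$-category. None of these results is used here.

Our argument runs as follows. It is enough to treat the function $f$ attached to a cuspidal local system on a Levi subgroup $L$ (\S1). Cut $f$ into pieces along the fibres of the map from $L$ to the torus $D=L/L_{der}$. Apply the difference of the two inductions to each piece and pair the result with a fixed irreducible character of $G^F$. This gives a function on the abelian group $D^F$. Its Fourier transform is supported on at most $|W|$ characters (\S2). The function itself is supported on a hypersurface, since elsewhere both inductions are ordinary induction (\S3). For large $q$ these two properties force it to vanish (\S4). No Green functions, classification or cleanness are involved, and there is no normalizing scalar to determine.

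Several ingredients are borrowed. The argument in 1.4 is that of \cite{L85, \S10}. The torus action in 2.2 is modelled on the proof of \cite{DL, 6.2}. The variety in 2.3, with its twisted Frobenius map, is a version of one in \cite{L90}; see also \cite{BC}. The inequality in 4.1 is the uncertainty principle of \cite{DS}. The scarcity of non-regular elements is used to identify characters in \cite{CO}, following Henniart. In \S5, the use of restriction of scalars of prime degree comes from \cite{Di}, \cite{Co}, and the congruence for Frobenius traces from \cite{G20}, \cite{G26}.

\subhead 0.3\endsubhead
{\it Notation.} A Levi subgroup of $G$ means a Levi subgroup of some parabolic subgroup. For such an $L$, let $Z_L$ be its connected centre, $W_L$ its Weyl group and $\Pi(L)$ the set of parabolic subgroups with Levi subgroup $L$. For $Q\in\Pi(L)$, let $U_Q$ be the unipotent radical and $a\mapsto\bar a$ the projection $Q\to L$. The Jordan decomposition is written $h=h_sh_u$. The set
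$$L_{reg}=\{h\in L;\ Z_G(h_s)^0\subset L\}$$
is open in $L$. For a conjugation-stable subvariety $A$ of $L$ we put
$$G\times^LA=\{(g,xL)\in G\times G/L;\ x^{-1}gx\in A\}.$$
For functions $f,f'$ on $G^F$ we put $(f,f')=\sum_{g\in G^F}f(g)f'(g)$.

Complexes are bounded constructible complexes of $\Ql$-sheaves. A {\it Weil structure} on a complex $C$ is an isomorphism $F^*C\to C$. It defines a function $\chi_C$ on rational points, the alternating sum of the traces on the stalks. For a local system $\Cal E$ on a smooth irreducible locally closed subvariety, $\Cal E^\sharp$ denotes the intersection cohomology (IC) complex of the closure, with $\Cal E$ in degree $0$, extended by zero.

A {\it Kummer system} on a torus $D$ is a rank one local system of finite order prime to $p$. If $D$ is defined over $F_q$, the Lang covering attaches to each character $\theta$ of $D^F$ a Kummer system $\Cal L_\theta$, with a Weil structure such that $\chi_{\Cal L_\theta}=\theta$. Distinct characters give non-isomorphic local systems.

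Besides the trace formula and the K\"unneth formula, we use the following standard facts.

(a) IC complexes with a given support, and morphisms between them, are obtained by unique extension from any dense open subset of the support. Being an IC complex is preserved by tensoring with a local system, and by direct image under a morphism which is finite on the support.

(b) A nontrivial Kummer system has $H_c^*=0$.

(c) If a complex has $H_c^*=0$ on every fibre of a morphism, then it has $H_c^*=0$.

\head 1. The two inductions\endhead

\subhead 1.1\endsubhead
Let $\gamma$ be an automorphism of finite order of an affine variety $X$, with $p$-part $\gamma_u$ and $p'$-part $\gamma_s$. Put $\Lambda(\gamma,X)=\sum_i(-1)^i\tr(\gamma^*,H_c^i(X,\Ql))$. By \cite{DL, 3.2, 3.3},

(a) {\it $\Lambda(\gamma,X)$ is an integer, equal to $\Lambda(\gamma_u,X^{\gamma_s})$.}

In particular $\Lambda(\gamma^{-1},X)=\Lambda(\gamma,X)$.

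Let $L$ be an $F$-stable Levi subgroup and let $Q\in\Pi(L)$. From now on $X=\{x\in G;\ x^{-1}F(x)\in U_Q\}$, on which $(g,h)\in G^F\times L^F$ acts by $x\mapsto gxh^{-1}$. By definition,
$$R_{L,Q}^G(f)(g)=|L^F|^{-1}\sum_{h\in L^F}\Lambda((g,h),X)f(h).\tag b$$
(Using $F(U_Q)$ in place of $U_Q$ would only permute $\Pi(L)$.) We need two classical properties; see \cite{DM, 9.1.8} and \cite{DL, 7.7}.

(c) {\it If $L\subset M$ are $F$-stable Levi subgroups, $P\in\Pi(M)$, and $Q'$ is a parabolic subgroup of $M$ with Levi subgroup $L$, then $R_{M,P}^GR_{L,Q'}^M=R_{L,Q'U_P}^G$.}

(d) {\it Every irreducible character of $G^F$ has nonzero multiplicity in some $R_{T,B}^G(\eta)$, where $T$ is an $F$-stable maximal torus and $\eta$ is a character of $T^F$.}

\subhead 1.2\endsubhead
Let $L$ be any Levi subgroup and let $S\subset L$ be the inverse image of an isolated conjugacy class of $L/Z_L$ (see \cite{L84, 2.6}). Put $\tilde Y=G\times^L(S\cap L_{reg})$, and let $\pi:\tilde Y\to Y$ be the first projection onto its image $Y\subset G$. By \cite{L84, 3.1, 3.2},

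(a) {\it $Y$ is smooth, irreducible and locally closed, it determines $(L,S)$ up to conjugacy, and $\pi$ is a Galois covering with group $\{n\in N_G(L);\ nSn^{-1}=S\}/L$.}

An $L$-equivariant local system $\Cal E$ on $S$ gives a local system $\Cal E_1$ on $\tilde Y$, by pulling back under $(g,x)\mapsto x^{-1}gx$ and descending. We put $j_L^G\Cal E=\pi_*\Cal E_1$.

Let $M\supset L$ be a Levi subgroup, and let $\tilde Y'\to Y'$ be the covering defined in the same way inside $M$. The inverse image of $Y'\cap M_{reg}$ in $\tilde Y'$ is $M\times^L(S\cap L_{reg})$. Indeed, $Z_G(h_s)^0\subset L$ holds if and only if $Z_G(h_s)^0\subset M$ and $Z_M(h_s)^0\subset L$. Hence $\pi$ factors into two finite \'etale coverings
$$\tilde Y=G\times^M(M\times^L(S\cap L_{reg}))\to G\times^M(Y'\cap M_{reg})\to Y.$$
An $M$-equivariant local system $\Cal F$ on $Y'$ gives as before a local system on the middle variety, whose direct image on $Y$ is denoted by $j_M^G\Cal F$. The factorization shows that
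$$j_M^Gj_L^M\Cal E=j_L^G\Cal E.\tag b$$
When the data are $F$-stable, these functors carry Weil structures to Weil structures, compatibly with (b).

Cuspidal local systems $\Cal E$ on $S$ are defined in \cite{L84, 2.4}; we always take them irreducible. The definition is invariant under conjugation, external tensor product, and tensoring with a Kummer system pulled back from $L/L_{der}$. It includes equivariance under $L$ and the existence of a central character. Thus, for $K=\Cal E^\sharp$,

(c) {\it there is a Kummer system $\omega$ on $Z_L$, the weight of $K$, such that the inverse image of $K$ under the multiplication $L\times Z_L\to L$ is $K\boxtimes\omega$.}

Let $Q\in\Pi(L)$ and $\Cal Y=\{(g,xQ)\in G\times G/Q;\ x^{-1}gx\in\bar SU_Q\}$, where $\bar S$ is the closure of $S$. The inverse image of $K$ under $(g,x)\mapsto\overline{x^{-1}gx}$ descends to a complex $K_{\Cal Y}$ on $\Cal Y$. By \cite{L84, 4.5},

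(d) {\it $(j_L^G\Cal E)^\sharp$ is isomorphic to the direct image of $K_{\Cal Y}$ under the proper map $\Cal Y\to G$.}

\subhead 1.3\endsubhead
Let $M$ be $F$-stable. The irreducible summands $\Cal F$ of the semisimple local systems $j_L^M\Cal E$, with $\Cal E$ cuspidal, are called {\it admissible}. Choose a Weil structure on each $\Cal F$ which has one. The functions $\chi_{\Cal F^\sharp}$, for $\Cal F$ up to isomorphism, then form a basis of $cl(M^F)$ by \cite{L04, 26.5}. This fact is needed only in order to state the definition of \cite{L21}, which is that $\Cal R_M^G$ is the linear map with
$$\Cal R_M^G(\chi_{\Cal F^\sharp})=\chi_{(j_M^G\Cal F)^\sharp}.\tag a$$
Formula (a) remains true for a direct sum $\Cal F=\bigoplus_i\Cal F_i$ of admissible local systems on $Y'$, with any Weil structure $\phi$. Indeed, only the diagonal entries $F^*\Cal F_i\to\Cal F_i$ of $\phi$ contribute to either side, and each of them is zero or an isomorphism.

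By a {\it basic function} on $L^F$ we mean a function $f=\chi_{\Cal E^\sharp}$, where $L,S$ are $F$-stable and $\Cal E$ is a cuspidal local system on $S$ with a Weil structure. If $L\subset M$, then (a) for $\Cal F=j_L^M\Cal E$ and 1.2(b) give
$$\Cal R_M^G\Cal R_L^M(f)=\Cal R_L^G(f).\tag b$$

\subhead 1.4\endsubhead
We claim that

(a) {\it $cl(G^F)$ is spanned by the functions $\Cal R_L^G(f)$, for various $L$ and basic $f$.}

Let $\Cal F$ be an admissible local system with a Weil structure. It is a summand of some $\Cal G=\pi_*\Cal E_1$ as in 1.2, where $Y$ is $F$-stable, although $L,S$ may not be. The composition $F^*\Cal G\to F^*\Cal F\to\Cal F\to\Cal G$ extends to $\Cal G^\sharp$, and its trace function there is $\chi_{\Cal F^\sharp}$. It is therefore enough to span $\operatorname{Hom}(F^*\Cal G,\Cal G)$ by morphisms whose trace functions on $\Cal G^\sharp$ are as in (a).

By 1.2(a), the elements $n\in G$ with $nLn^{-1}=F(L)$ and $nSn^{-1}=F(S)$, taken modulo $L$, form a torsor under the Galois group of $\pi$. Each of them defines a lifting $F_n:(g,xL)\mapsto(F(g),F(x)nL)$ of $F$ to $\tilde Y$. Hence $\pi^*F^*\Cal G=\bigoplus_nF_n^*\Cal E_1$, and by adjunction
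$$\operatorname{Hom}(F^*\Cal G,\Cal G)=\bigoplus_n\operatorname{Hom}(F_n^*\Cal E_1,\Cal E_1).$$
Fix $n$ and write $n=F(y)^{-1}y$ by Lang's theorem. Let $(L',S',\Cal E')$ be the conjugate of $(L,S,\Cal E)$ by $y$. Then $L',S'$ are $F$-stable, and the isomorphism $(g,xL)\mapsto(g,xy^{-1}L')$ carries $F_n$ to $F$ and $\Cal E_1$ to $\Cal E'_1$. The functor $\Cal E'\mapsto\Cal E'_1$ is fully faithful, since $G,L'$ are connected and $S'$ is smooth and irreducible. So a nonzero element of the $n$-th summand comes from a Weil structure on $\Cal E'$. Its trace function is $\Cal R_{L'}^G(\chi_{\Cal E'{}^\sharp})$, and (a) follows.

\subhead 1.5\endsubhead
Consider the following statement.

(a) {\it $R_{L,Q}^G(f)=\Cal R_L^G(f)$ for every $F$-stable Levi subgroup $L$, every $Q\in\Pi(L)$ and every basic function $f$ on $L^F$.}

Suppose that (a) holds for $G$ and for $M$. For $L\subset M$ and $f$ basic, 1.1(c) and 1.3(b) give
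$$R_{M,P}^G\Cal R_L^M(f)=R_{M,P}^GR_{L,Q'}^M(f)=R_{L,Q'U_P}^G(f)=\Cal R_L^G(f)=\Cal R_M^G\Cal R_L^M(f).$$
By 1.4(a) for $M$, we get $R_{M,P}^G=\Cal R_M^G$. The inequality in 0.1(a) passes from $G$ to $M$. Hence 0.1(a) will follow once (a) is proved under that inequality.

\head 2. An orthogonality property\endhead

\subhead 2.1\endsubhead
Let $K$ be a complex on a Levi subgroup $L$. For $Q\in\Pi(L)$ and $x,y\in G$, let $K_{Q,x,y}$ be the inverse image of $K$ under
$$yQx^{-1}\to L,\qquad yax^{-1}\mapsto\bar a,$$
extended by zero to $G$. It does not change when $x$ is replaced by an element of $xU_Q$.

A complex $C$ on $G$ is called an {\it integral of $K$} if $C\cong pr_{1!}C'$, where $C'$ is a complex on $G\times E$ for some variety $E$, and the restriction of $C'$ to each $G\times\{e\}$ is isomorphic to some $K_{Q,x,y}$. No rationality is required of $E$, of $C'$ or of these isomorphisms.

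Let $V(K)$ be the space of functions on $G^F$ spanned by the $\chi_C$, where $C$ is an integral of $K$ with an arbitrary Weil structure. These need not be class functions, and $V(K)$ is clearly stable under left translation by $G^F$. Taking $E=G/Q$, we see from 1.2(d) that

(a) {\it if $f=\chi_K$ is a basic function, with $K=\Cal E^\sharp$, then $\Cal R_L^G(f)\in V(K)$.}

\subhead 2.2\endsubhead
Assume that $K$ has weight $\omega$, as in 1.2(c). Let $\lambda$ be a Kummer system on a maximal torus $T$ of $G$. Let $I$ be the set of homomorphisms $Z_L\to T$ of the form $z\mapsto czc^{-1}$, where $c\in G$. We prove the following.

(a) {\it If $\omega\otimes\iota^*\lambda$ is nontrivial for every $\iota\in I$, then $(V(K),V(\lambda))=0$.}

Let $C,C_1$ be integrals of $K,\lambda$, with parameter varieties $E,E_1$. By the trace formula it suffices to show that $H_c^*(G,C\otimes C_1)=0$. By the K\"unneth formula and 0.3(c), applied to $G\times E\times E_1\to E\times E_1$, we may assume that $C=K_{Q,x,y}$ and $C_1=\lambda_{B,x',y'}$.

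The group $xQx^{-1}\cap x'Bx'{}^{-1}$ contains a maximal torus $T_1$ of $G$. Moving $x$ within $xU_Q$ and $x'$ within $x'U_B$, we arrange that $T_1\subset xLx^{-1}$ and $T_1=x'Tx'{}^{-1}$. Then $Z_1=xZ_Lx^{-1}$ lies in $T_1$, so $c=x'{}^{-1}x$ defines an element $\iota\in I$. For $z\in Z_L$, right multiplication by $xzx^{-1}$ acts on the two cosets by
$$yax^{-1}\mapsto yazx^{-1},\qquad y'bx'{}^{-1}\mapsto y'b\,\iota(z)x'{}^{-1}.$$
So the restriction of $C\otimes C_1$ to any fibre of $G\to G/Z_1$ is a constant complex tensored with $\omega\otimes\iota^*\lambda$. Now (a) follows from 0.3(b),(c).

\subhead 2.3\endsubhead
Let $L$ be $F$-stable, let $Q\in\Pi(L)$, and let $K$ be a complex on $L$ with a Weil structure such that $\chi_K$ is a class function. We claim that

(a) {\it $R_{L,Q}^G(\chi_K)\in V(K)$.}

Put $U_i=F^i(U_Q)$. Fix $n_0\ge1$ with $U_{n_0}=U_0$, and let $n$ be a positive multiple of $n_0$. For $(g,h)\in G^F\times L^F$ put
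$$N_n(g,h)=|\{x\in X;\ F^n(x)=gxh^{-1}\}|.$$
This is the alternating trace of $(g,h)^{-1}F^n$ on $H_c^*(X,\Ql)$. Since $F^{n_0}$ acts invertibly on this finite dimensional space, the identity is a linear combination of its positive powers. So the function $(g,h)\mapsto\Lambda((g,h),X)$ is a linear combination of the $N_n$. By 1.1(b), it suffices to show that $V(K)$ contains the function
$$g\mapsto\sum_{h\in L^F}N_n(g,h)\chi_K(h).\tag b$$

Let $\Cal X$ be the variety of all $(g,h,x_0,\dots,x_{n-1})\in G\times L\times G^n$ such that
$$x_i^{-1}x_{i+1}\in U_i\quad(0\le i<n-1),\qquad x_{n-1}^{-1}gx_0\in U_{n-1}h.$$
Since $L$ normalizes $U_{n-1}$ and $U_n=U_0$, the formula
$$\Phi(g,h,x_0,\dots,x_{n-1})=F(g,h,g^{-1}x_{n-1}h,x_0,\dots,x_{n-2})$$
defines a finite radicial bijection $\Phi:\Cal X\to\Cal X$. The projection $\kappa:\Cal X\to G\times L$ satisfies $\kappa\Phi=F\kappa$. Hence $\Phi$ induces a Weil structure on $\kappa_!\Ql$.

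Let $(g,h)\in G^F\times L^F$. On $\{(g,h)\}\times G^n$, the formula for $\Phi$ is $F$ composed with an automorphism of finite order commuting with $F$. So $\Phi$ is a Frobenius map on $\kappa^{-1}(g,h)$. Its fixed points are given by $x_i=F^i(x_0)$, where $x_0\in X$ and $F^n(x_0)=gx_0h^{-1}$. Thus $\chi_{\kappa_!\Ql}=N_n$, and the function (b) is $\chi_C$ for
$$C=pr_{1!}(\kappa_!\Ql\otimes pr_2^*K).$$

It remains to see that $C$ is an integral of $K$. It is obtained by pulling $K$ back to $\Cal X$ and taking the direct image with compact supports to $G$. Let $E\subset G^n$ be defined by the first $n-1$ conditions above. The last condition says that $a=x_{n-1}^{-1}gx_0$ lies in $F^{n-1}(Q)$ and that $h=\bar a$. So forgetting $h$ embeds $\Cal X$ in $G\times E$, and over $(x_0,\dots,x_{n-1})\in E$ the pulled back complex is $K_{F^{n-1}(Q),x_0,x_{n-1}}$. Hence (a) holds.

\subhead 2.4\endsubhead
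We deduce that

(a) {\it every irreducible character $\rho$ of $G^F$ lies in $V(\lambda)$ for some Kummer system $\lambda$ on a maximal torus.}

Take $T,B,\eta$ as in 1.1(d), and put $\lambda=\Cal L_\eta$. By 2.3(a), $V(\lambda)$ contains $R_{T,B}^G(\eta)$. Being stable under left translation, it contains the convolution $\rho*R_{T,B}^G(\eta)$, which is a nonzero multiple of $\rho$.

\head 3. Regular elements\endhead

\subhead 3.1\endsubhead
For the rest of the paper we fix an $F$-stable Levi subgroup $L$ and $Q\in\Pi(L)$. We write $Z=Z_L$, $U=U_Q$, $R=R_{L,Q}^G$, $\Cal R=\Cal R_L^G$, and $\Ind$ for ordinary induction from $L^F$ to $G^F$.

An element of $L_{reg}$ has no eigenvalue $1$ on the Lie algebra of $U$. Using an $L$-stable central filtration of $U$ whose quotients are linear representations of $L$, one obtains the familiar fact that

(a) {\it $(u,h)\mapsto uhu^{-1}$ is an isomorphism $U\times L_{reg}\to L_{reg}U$.}

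It has the following consequence.

(b) {\it If $f\in cl(L^F)$ vanishes outside $L_{reg}$, then $R(f)=\Ind(f)$.}

Indeed, let $g\in G^F$ and $h\in L_{reg}^F$, and let $x\in X$ be fixed by $(g_s,h_s)$. Then $x^{-1}g_sx=h_s$. Applying $F$, we see that $x^{-1}F(x)\in U$ commutes with $h_s\in L_{reg}$, so it equals $1$ by (a). The fixed point set is therefore the finite set $\{x\in G^F;\ x^{-1}g_sx=h_s\}$. By 1.1(a) we get $\Lambda((g,h),X)=|\{x\in G^F;\ x^{-1}gx=h\}|$, which gives (b).

\subhead 3.2\endsubhead
We also fix a basic function $f=\chi_K$ on $L^F$. Here $K=\Cal E^\sharp$ has weight $\omega$, and $\Cal E$ is a local system on $S$. Let $D=L/L_{der}$ and let $\delta:L\to D$ be the projection. Its restriction to $Z$ is an isogeny.

For $d\in D^F$, let $f_d$ be equal to $f$ on $\delta^{-1}(d)$ and to $0$ elsewhere. For a character $\theta$ of $D^F$, put
$$f_\theta=\sum_{d\in D^F}\theta(d)f_d.$$
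This is the basic function attached to $\Cal E_\theta=\Cal E\otimes\delta^*\Cal L_\theta$. The complex $K_\theta=\Cal E_\theta^\sharp$ has weight $\omega\otimes(\delta|_Z)^*\Cal L_\theta$.

Let $D_0=\delta(\bar S-L_{reg})$, an $F$-stable subset of $D$. Choose an $F$-stable maximal torus $T_0$ of $L$, and an element $s\in T_0$ which is the semisimple part of an element of $S$. The semisimple parts of the elements of $\bar S$ are the $L$-conjugates of the elements of $Zs$, and $\delta(h)=\delta(h_s)$. Hence
$$D_0=\bigcup_\alpha D_\alpha,\qquad D_\alpha=\delta(\{t\in Zs;\ \alpha(t)=1\}),\tag a$$
where $\alpha$ runs over the roots of $T_0$ in $U$. These roots are nontrivial on $Z$, so $D_0$ is closed and different from $D$.

\subhead 3.3\endsubhead
We prove the following.

(a) {\it If $d\in D^F-D_0$, then $\Cal R(f_d)=\Ind(f_d)=R(f_d)$.}

The second equality is a case of 3.1(b). For the first we construct a complex on $G\times D$. With $\Cal Y$ as in 1.2, define
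$$\psi:\Cal Y\to G\times D,\qquad(g,xQ)\mapsto(g,\delta(\overline{x^{-1}gx})).$$
Since $\Cal Y$ is proper over $G$, the map $\psi$ is proper. Its image $\Sigma$ is closed and irreducible. It is both proper and affine over $G$, hence finite over $G$.

Let $A=\bar S-\delta^{-1}(D_0)$, a subset of $L_{reg}$, and let $\Cal Y_0=G\times^LA$. By 3.1(a), $(g,xL)\mapsto(g,xQ)$ identifies $\Cal Y_0$ with $\psi^{-1}(G\times(D-D_0))$. So the map
$$\psi_0:\Cal Y_0\to G\times(D-D_0),\qquad(g,xL)\mapsto(g,\delta(x^{-1}gx))$$
is proper. It is affine because $G\times^L\bar S$ is affine, so it is finite. Unlike $\psi$, it is defined over $F_q$. Its image is open and dense in $\Sigma$, so $\Sigma$ is $F$-stable.

The inverse image of $K$ under $(g,x)\mapsto x^{-1}gx$ descends to an IC complex $K_0$ on $\Cal Y_0$, with a Weil structure. By 0.3(a), $\psi_{0*}K_0$ extends to an IC complex $J$ on $G\times D$ with support $\Sigma$, with a Weil structure. Since $(G/L)^F=G^F/L^F$, we have
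$$\chi_J(g,d)=\Ind(f_d)(g)\qquad(g\in G^F,\ d\in D^F-D_0).\tag b$$

As $\Sigma$ is finite over $G$, the complex $pr_{1!}(J\otimes pr_2^*\Cal L_\theta)$ is again an IC complex. Now $\Cal Y_0$ and $\tilde Y$ are dense open subsets of $G\times^L\bar S$. So the images in $G$ of
$$\Sigma-\psi_0(\Cal Y_0),\qquad\Cal Y_0-\tilde Y,\qquad\tilde Y-\Cal Y_0$$
have dimension less than $\dim Y$. Away from their closures, our complex is $j_L^G\Cal E_\theta$, with the same Weil structure. By 0.3(a) it is $(j_L^G\Cal E_\theta)^\sharp$. Taking traces gives
$$\sum_{d\in D^F}\theta(d)\chi_J(g,d)=\Cal R(f_\theta)(g)=\sum_{d\in D^F}\theta(d)\Cal R(f_d)(g)$$
for every $\theta$. Therefore $\Cal R(f_d)(g)=\chi_J(g,d)$, and (a) follows from (b).

\head 4. Proof of 0.1(a)\endhead

\subhead 4.1\endsubhead
For a Kummer system $\lambda$ on a maximal torus $T$ of $G$, let $\Xi_\lambda$ be the set of characters $\theta$ of $D^F$ such that $\omega\otimes(\delta|_Z)^*\Cal L_\theta\otimes\iota^*\lambda$ is trivial for some $\iota\in I$ (see 2.2). The following criterion holds for any $q$.

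(a) {\it If $|\Xi_\lambda|\,|D_0^F|<|D^F|$ for all $(T,\lambda)$, then $R(f)=\Cal R(f)$.}

Let $\rho$ be an irreducible character of $G^F$, and choose $\lambda$ with $\rho\in V(\lambda)$, by 2.4(a). Put
$$a(d)=(R(f_d)-\Cal R(f_d),\rho),\qquad \hat a(\theta)=\sum_{d\in D^F}\theta(d)a(d)=(R(f_\theta)-\Cal R(f_\theta),\rho).$$
By 3.3(a), $a$ vanishes outside $D_0^F$. By 2.1(a) and 2.3(a), both $\Cal R(f_\theta)$ and $R(f_\theta)$ lie in $V(K_\theta)$. So by 2.2(a), $\hat a$ vanishes outside $\Xi_\lambda$. Identify $\Ql$ with $\bold C$. Fourier inversion gives
$$\max|a|\le\frac{|\Xi_\lambda|}{|D^F|}\max|\hat a|\le\frac{|\Xi_\lambda|\,|D_0^F|}{|D^F|}\max|a|.$$
Hence $a=0$, and $(R(f)-\Cal R(f),\rho)=\hat a(1)=0$. Since $\rho$ is arbitrary, (a) follows.

\subhead 4.2\endsubhead
We have $|\Xi_\lambda|\le|W|$. More precisely,

(a) {\it there are at most $|W|$ Kummer systems $\Cal L$ on $D$ such that $\omega\otimes(\delta|_Z)^*\Cal L\otimes\iota^*\lambda$ is trivial for some $\iota\in I$.}

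After conjugating, we may assume that $T\subset L$. If $cZc^{-1}\subset T$, then $c^{-1}Tc$ is a maximal torus of $Z_G(Z)=L$, so $c\in N_G(T)L$. Thus $|I|\le|W|/|W_L|$. For a given $\iota$, the number of $\Cal L$ is at most the order of $\ker(\delta|_Z)$, which is a central subgroup of $L_{der}$. This order is at most the index of connection of the root system of $L$, and that index divides $|W_L|$ by \cite{Bo, VI, \S2, Prop.\ 7}. This gives (a).

\subhead 4.3\endsubhead
Finally we check that
$$|D_0^F|\le\frac{3\nu^2}{q-1}\,|D^F|.\tag a$$
We write characters of $T_0$ additively. Put $\|\mu\|=\max_\beta|\langle\mu,\check\beta\rangle|$, where $\check\beta$ runs over the coroots of $G$. This seminorm takes integer values, and $\|\mu\circ F\|=q\|\mu\|$.

Let $\alpha$ be as in 3.2(a), and let $\xi$ be the sum of the $k\le\nu$ roots in its $W_L$-orbit. Being $W_L$-invariant, $\xi$ is a character of $D$. Its restriction to $Z$ is $k\alpha|_Z\ne0$, so it takes the constant value $\alpha(s)^{-k}\xi(s)$ on $D_\alpha$. Hence $|D_\alpha\cap D^F|\le|D^F|/m$, where $m=|\xi(D^F)|$.

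Since $\xi$ is a nonzero sum of $k$ roots, we have $0<\|\xi\|\le3\nu$. The character $m\xi$ is trivial on $T_0^F$, so $m\xi=\mu\circ F-\mu$ for some character $\mu$ of $T_0$. Necessarily $\|\mu\|\ge1$, and
$$3\nu m\ge\|m\xi\|\ge(q-1)\|\mu\|\ge q-1.$$
Summing over the at most $\nu$ roots $\alpha$, we obtain (a).

If $q>1+3\nu^2|W|$, then (a) and 4.2(a) show that 4.1(a) applies. Thus 1.5(a) holds, and the proof of 0.1(a) is complete.

\head 5. The case of small $q$\endhead

\subhead 5.1\endsubhead
Let $q$ be arbitrary. By 1.5, to prove 0.1(b) we must show that $R(f)=\chi_{\tilde K}$, where $\tilde K=(j_L^G\Cal E)^\sharp$. For a complex $C$ with a Weil structure, let $\chi_C^{(r)}$ be the function on $F^r$-fixed points defined by the $r$-th iterate of that structure. It is invariant under $F$.

Let $r$ be a prime not dividing $p|G^F|$, and let $\sigma$ be the cyclic permutation of the factors of $G^r$. Then $F'=\sigma F$ is the Frobenius map of an $F_q$-structure on $G^r$. The first projection identifies $(G^r)^{F'}$ with $G^{F^r}$, and $\sigma$ acts there as $F^{-1}$. Consider $L^r,Q^r,S^r$ and the cuspidal local system $\Cal E^{\boxtimes r}$. The latter has a Weil structure for $F'$, given by that of $\Cal E$ and the permutation of the factors.

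For large $r$ these data satisfy the hypothesis of 4.1(a). Indeed, an $F'$-stable Kummer system on $D^r$ is determined by its first factor, so 4.2(a) for $G$ still gives $|\Xi_\lambda|\le|W|$. The ratio $|D_0^F|/|D^F|$ is replaced by $|D_0^{F^r}|/|D^{F^r}|$, which tends to $0$ because $D_0$ is a proper closed subset of $D$.

The complexes $K,\tilde K$ are replaced by $K^{\boxtimes r},\tilde K^{\boxtimes r}$. Their functions are $\chi_K^{(r)},\chi_{\tilde K}^{(r)}$, since the alternating trace of a cyclic operator on a graded tensor product equals that of the composition of its components. Let $X'$ be the variety of 1.1 for $(G^r,F',Q^r)$. For $g\in G^F$ and large $r$, 4.1(a) now gives
$$\sum_{h\in L^{F^r}}\Lambda((g,h),X')\chi_K^{(r)}(h)=|L^{F^r}|\,\chi_{\tilde K}^{(r)}(g).\tag a$$

\subhead 5.2\endsubhead
We shall reduce 5.1(a) modulo $r$, and we first find a ring in which to do so. Let $N$ be the order of $\omega$. The complex $K$ is equivariant for the action $(y,z):h\mapsto yhy^{-1}z^N$ of $L\times Z$. This action has finitely many orbits on $\bar S$, by the finiteness of the number of unipotent classes \cite{L76}. On each orbit the cohomology sheaves of $K$ are therefore local systems with finite monodromy. So on the union of the $F$-translates of an orbit, the Weil group acts through a finitely generated group of matrices.

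It follows that the values of all the $\chi_K^{(r)}$ lie in one finitely generated subring $\Cal O$ of $\Ql$. We enlarge $\Cal O$ so that it contains the Frobenius eigenvalues on the stalks of $K$ and $\tilde K$ at the points of $L^F$ and $G^F$. At these points,
$$\chi_K^{(r)}\equiv(\chi_K)^r,\qquad\chi_{\tilde K}^{(r)}\equiv(\chi_{\tilde K})^r\qquad\text{modulo }r\Cal O.\tag a$$

The automorphism $\sigma$ preserves $X'$, and $X'{}^\sigma=X$. It commutes with any $\gamma\in G^F\times L^F$, and the order of $\gamma$ is prime to $r$. By 1.1(a),
$$\Lambda(\gamma\sigma,X')=\Lambda(\gamma_u,X'{}^{\gamma_s\sigma})=\Lambda(\gamma_u,X^{\gamma_s})=\Lambda(\gamma,X).$$
The eigenvalues of $\sigma$ are $r$-th roots of $1$, so the integers $\Lambda(\gamma\sigma,X')$ and $\Lambda(\gamma,X')$ are congruent modulo $r$. Thus
$$\Lambda(\gamma,X')\equiv\Lambda(\gamma,X)\qquad\text{modulo }r.\tag b$$

The terms of the sum in 5.1(a) are constant on the $\sigma$-orbits in $L^{F^r}$, and the orbits outside $L^F$ have $r$ elements. So modulo $r\Cal O$ we may replace $L^{F^r}$ by $L^F$ on both sides of 5.1(a). Put
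$$e=\sum_{h\in L^F}\Lambda((g,h),X)\chi_K(h)-|L^F|\,\chi_{\tilde K}(g).$$
By (a), (b) and Fermat's little theorem, there is an $r_0$ such that $e^r\in r\Cal O$ for all primes $r>r_0$.

Suppose that $e\ne0$. The finitely generated ring $\Cal O[1/(r_0!\,e)]$ has a finite residue field, whose characteristic $r$ exceeds $r_0$. In that field $e$ is invertible and $e^r=0$, which is absurd. Hence $e=0$, that is, $R(f)(g)=\chi_{\tilde K}(g)$. This establishes 0.1(b).

\Refs
\widestnumber\key{GRV}
\ref\key BC\by R. Bezrukavnikov and C. Chan\paper Generic character sheaves on parahoric subgroups\jour arXiv:2401.07189\endref
\ref\key Bo\by N. Bourbaki\book Groupes et alg\`ebres de Lie, Ch. IV, V, VI\publ Hermann\yr1968\endref
\ref\key CO\by C. Chan and M. Oi\paper Geometric $L$-packets of Howe-unramified toral supercuspidal representations\jour J. Eur. Math. Soc.\vol27\yr2025\endref
\ref\key Co\by S. Cotner\paper Base change and the Mackey formula in Deligne--Lusztig theory\jour arXiv:2609.22331\endref
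\ref\key DL\by P. Deligne and G. Lusztig\paper Representations of reductive groups over finite fields\jour Ann. of Math.\vol103\yr1976\pages103--161\endref
\ref\key Di\by F. Digne\paper Descente de Shintani et restriction des scalaires\jour J. London Math. Soc.\vol59\yr1999\pages867--880\endref
\ref\key DM\by F. Digne and J. Michel\book Representations of finite groups of Lie type, 2nd ed.\publ Cambridge Univ. Press\yr2020\endref
\ref\key DS\by D. L. Donoho and P. B. Stark\paper Uncertainty principles and signal recovery\jour SIAM J. Appl. Math.\vol49\yr1989\pages906--931\endref
\ref\key GRV\by D. Gaitsgory, N. Rozenblyum and Y. Varshavsky\paper Applications of (higher) categorical trace II: Deligne--Lusztig theory\jour arXiv:2603.26957\endref
\ref\key G20\by M. Geck\paper Green functions and Glauberman degree-divisibility\jour Ann. of Math.\vol192\yr2020\pages229--249\endref
\ref\key G26\by M. Geck\paper Character sheaves and Glauberman correspondence\jour arXiv:2612.10910\endref
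\ref\key L76\by G. Lusztig\paper On the finiteness of the number of unipotent classes\jour Invent. Math.\vol34\yr1976\pages201--213\endref
\ref\key L84\by G. Lusztig\paper Intersection cohomology complexes on a reductive group\jour Invent. Math.\vol75\yr1984\pages205--272\endref
\ref\key L85\by G. Lusztig\paper Character sheaves II\jour Adv. Math.\vol57\yr1985\pages226--265\endref
\ref\key L90\by G. Lusztig\paper Green functions and character sheaves\jour Ann. of Math.\vol131\yr1990\pages355--408\endref
\ref\key L04\by G. Lusztig\paper Character sheaves on disconnected groups V\jour Represent. Theory\vol8\yr2004\pages346--376\endref
\ref\key L12\by G. Lusztig\paper On the cleanness of cuspidal character sheaves\jour Mosc. Math. J.\vol12\yr2012\pages621--631\endref
\ref\key L21\by G. Lusztig\paper On induction of class functions\jour Represent. Theory\vol25\yr2021\pages412--421\endref
\endRefs
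\enddocument
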